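\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Heis}{\mathsf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)},ref=\roman*}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{question}[teo]{Question}
\theoremstyle{remark}
\newtheorem{obs}[teo]{Remark}

\title{Antipodal sets and the minimal distance problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

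\begin{document}

\begin{abstract}
We show that the Hausdorff dimensions of uniformly antipodal sets of point--hyperplane flags of $\mathbb{P}(\R^n)$, measured in the Heisenberg group, fill exactly the interval $[0,n)$. The sets of large dimension are explicit and self-similar. For $n=3$ this determines the exponent of the minimal distance problem for the self-affine configurations proposed by Logunov--Zakharov \cite{LZ}, and extends a theorem of Pohoata \cite{Po} from one scale to all scales at once. We deduce that $n$ is the supremum of the critical exponents of Zariski dense Morse semigroups in $\SL(n,\R)$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{s.intro}

Choose a set of points and a hyperplane through each of them, in such a way that every hyperplane stays away from all the other points. How large can the set be? This question arises in two subjects:
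\begin{enumerate}[label={\arabic*}.]
\item incidence geometry;
\item growth of groups and semigroups of matrices.
\end{enumerate}
We answer its scale-invariant form, in every dimension.

\medskip

In incidence geometry it is called the \emph{minimal distance problem}. Cohen, Pohoata, and Zakharov \cite{CPZ}, in their work on Heilbronn's triangle problem, considered points $p_i$ of the unit square and lines $\ell_i\ni p_i$ such that $\dist(p_i,\ell_j)\ge\delta$ for $i\ne j$. They proved that there are at most $\delta^{-3/2-o(1)}$ such pairs. The obvious examples have about $\delta^{-1}$ pairs. Logunov and Zakharov \cite{LZ} gained a small power by means of a self-affine fractal, and proposed to study the problem further within the class of self-affine configurations. Arithmetic constructions followed \cite{HPVZ}, and Pohoata \cite{Po} showed that the exponent $3/2$ is sharp.

This leaves the self-affine problem open, because a good configuration cannot in general be iterated. If each pair is replaced by a copy of the configuration shrunk by a factor $r$, then the distances inside each copy are multiplied by $r^2$, but the distances between different copies may change by as much as $r$. The recursion of \cite{LZ} absorbs this error by starting from a configuration with $\delta$ of order $r$ and taking about $1/r$ vertical translates of it. Starting from the configurations of \cite{Po} it gives exponents close to $5/4$, and by \cite{CPZ} its exponents do not exceed $5/4+o(1)$ as $r\to0$.

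\medskip

In the study of linear groups, two point--hyperplane flags are called \emph{antipodal} if neither point lies in the other hyperplane. The limit set of a projective Anosov subgroup of $\SL(n,\R)$ consists of pairwise antipodal flags, and so does the boundary of a uniformly regular tree in the symmetric space \cite{KLP}. Property~(T) bounds the growth of discrete subgroups of infinite covolume \cite{Q,LO}, and Fr\k{a}czyk and Oh \cite{FO} ask whether that bound can be improved for Zariski dense subgroups of $\SL(n,\R)$. One would therefore like to know exactly how much growth antipodality permits.

\medskip

The paper is organized as follows.

In Section~\ref{s.def} we identify flags with elements of a Heisenberg group and define \emph{uniformly antipodal} sets: the distance from the point of one flag to the hyperplane of another must be comparable to the square of the distance between the two flags. The main result, Theorem~\ref{t.main}, says that the Hausdorff dimensions of these sets are exactly the numbers in $[0,n)$, and that $n$ is approached by self-similar sets. For $n=3$ the dimension is twice the exponent discussed above, so $5/4$ is replaced by the optimal value $3/2$.

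The upper bound is proved in Section~\ref{s.upper} by a packing argument.

Section~\ref{s.construction} contains the construction. The coordinates of a point and the slope of its hyperplane are written with the same digits in opposite orders, so that a sum of squares appears as one digit of the distance. The use of digit expansions without carries together with a sum of squares goes back to Behrend \cite{Be}. Squares are also the obstruction in \cite{HPVZ,Po}, and the vertical translates are taken from \cite{LZ}. What is new is that the digits of many consecutive generations are interlaced. The error caused by the later generations is then very large, but it is harmless, because it lies very close to a lattice.

In Section~\ref{s.semigroups} we combine the construction with the theory of dominated splittings \cite{BG,BPS} to find the largest possible growth of a Morse semigroup in $\SL(n,\R)$: see Theorem~\ref{t.semigroups}. For $n=3$ it coincides with the bound given by property~(T) for groups. We do not settle the question of \cite{FO} itself, which concerns groups: see Subsection~\ref{ss.questions}.

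\section{Uniformly antipodal sets}\label{s.def}

Throughout the paper, $n\ge3$, $m\coloneqq n-2$, and $\N=\{0,1,2,\dots\}$.

\subsection{Flags and the Heisenberg group}

Let $\Heis\coloneqq\R^m\times\R^m\times\R$, with the product
$$
(x,y,z)(x',y',z')=(x+x',\ y+y',\ z+z'+y\cdot x').
$$
An element $\om=(x,y,z)$ determines a point $p(\om)\coloneqq(x,z)$ of $\R^{n-1}$ and a hyperplane $\Pi(\om)$ through that point, namely the zero set of the affine function
$$
f_\om(x',z')\coloneqq z'-z-y\cdot(x'-x).
$$
In this way $\Heis$ parametrizes an open dense set of flags of $\mathbb{P}(\R^n)$. Define
\begin{equation}\label{e.pairing}
\pair{\om}{\om'}\coloneqq f_\om(p(\om'))=z'-z-y\cdot(x'-x).
\end{equation}
This is the height of $p(\om')$ above $\Pi(\om)$, and also the last coordinate of $\om^{-1}\om'$. Two flags $\om$, $\om'$ are antipodal if and only if both $\pair{\om}{\om'}$ and $\pair{\om'}{\om}$ are nonzero.

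The \emph{dilations} $\delta_r(x,y,z)\coloneqq(rx,ry,r^2z)$, for $r>0$, are automorphisms of $\Heis$. Put
$$
d(\om,\om')\coloneqq\max\big\{|x-x'|,\ |y-y'|,\ |\pair{\om}{\om'}|^{1/2},\ |\pair{\om'}{\om}|^{1/2}\big\}.
$$
Left translations preserve $d$ and the pairing \eqref{e.pairing}, while $\delta_r$ multiplies them by $r$ and $r^2$ respectively. Hence $d$ is comparable to the Carnot--Carath\'eodory distance. Balls and Hausdorff dimension in $\Heis$ always refer to $d$.

A nonempty compact set $\Lambda\subset\Heis$ is \emph{self-similar} if $\Lambda=\bigcup_i h_i\,\delta_r(\Lambda)$ for some $r\in(0,1)$ and finitely many $h_i\in\Heis$. For $n=3$, the maps $\om\mapsto h\,\delta_r(\om)$ are the rescaling maps of \cite{LZ}.

\subsection{The dimension theorem}

Let $c\in(0,1]$. A nonempty set $\Lambda\subset\Heis$ is \emph{$c$-antipodal} if
\begin{equation}\label{e.antipodal}
|\pair{\om}{\om'}|\ge c\,d(\om,\om')^2\quad\text{for all }\om,\om'\in\Lambda .
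\end{equation}
It is \emph{uniformly antipodal} if it is $c$-antipodal for some $c$. Condition \eqref{e.antipodal} is preserved by left translations and dilations.

\begin{teo}\label{t.main}
Let $n\ge3$.
\begin{enumerate}
\item\label{i.upper} Every uniformly antipodal set has Hausdorff dimension less than $n$.
\item\label{i.lower} For every $\eps>0$ there is a self-similar uniformly antipodal set of Hausdorff dimension greater than $n-\eps$.
\end{enumerate}
Moreover, every number in $[0,n)$ is the Hausdorff dimension of a compact uniformly antipodal set.
\end{teo}

\begin{obs}[Earlier examples]
The vertical axis $\{(0,0,z)\}$ is uniformly antipodal of dimension $2$. The set $\{(x,2x,|x|^2)\}$ of flags tangent to a paraboloid is uniformly antipodal of dimension $n-2$. For $n=3$, dimensions greater than $2$ are provided by the vertical curves of Antonelli and Young \cite{AY} (with a large verticality constant) and by the fractals of \cite{LZ}. As explained in the introduction, \cite{LZ} and \cite{Po} together give dimensions close to $5/2$.
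\end{obs}

\begin{obs}[Other local fields]
The definitions make sense over $\F_q((t))$, but there part~(\ref{i.lower}) fails when $n$ is large compared with the characteristic $\ell$. This follows from a rank argument in the style of Blokhuis and Moorhouse \cite{BM}. Let $E$ be a $\rho$-separated $c$-antipodal subset of the unit ball, and let $k$ be minimal with $q^{-k}<c\rho^2$. Identify $\F_q[t]/(t^k)$ with $\F_\ell^D$. The reduction of $f_\om$ modulo $t^k$ consists of $D$ affine functions $f_{\om,i}$ of $(n-1)D$ variables over $\F_\ell$. For $\om\in E$, the polynomial $\prod_i(1-f_{\om,i}^{\ell-1})$ equals $1$ at $p(\om)$ and $0$ at the rest of $p(E)$. These polynomials are thus linearly independent, so
$$
\#E\le\binom{(n+\ell-2)D}{(\ell-1)D}\le(en)^{(\ell-1)D}.
$$
Since $\ell^D=O(\rho^{-2})$, uniformly antipodal sets have dimension at most $2(\ell-1)\log_\ell(en)$.
\end{obs}

\section{Antipodality implies a dimension bound}\label{s.upper}

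In this section we prove part~(\ref{i.upper}) of Theorem~\ref{t.main}. Fix $c\in(0,1]$ and put
$$
\kappa\coloneqq c/4,\qquad \theta\coloneqq c\kappa^2/40 .
$$

\subsection{Plates and holes}

Given $\om=(x,y,z)\in\Heis$ and $\rho>0$, define the \emph{plate} and the \emph{hole}
\begin{align*}
P(\om,\rho)&\coloneqq\big\{(x',z')\in\R^{n-1} : |x'-x|\le\kappa\rho,\ |f_\om(x',z')|\le\kappa\rho^2\big\},\\
P^\circ(\om,\rho)&\coloneqq\big\{(x',z')\in\R^{n-1} : \tfrac12\kappa\rho\le|x'-x|\le\kappa\rho,\ |f_\om(x',z')|\le\theta\rho^2\big\}.
\end{align*}
The hole is contained in the plate. The volume of each is $\rho^n$ times a positive constant that depends only on $c$ and $n$.

\begin{lem}\label{l.plates}
Let $\om$ and $\om'$ belong to a $c$-antipodal set.
\begin{enumerate}
\item If $d(\om,\om')\ge\rho$, then $P(\om,\rho)\cap P(\om',\rho)=\emptyset$.
\item If $\rho'\le\theta\rho$, then $P^\circ(\om,\rho)\cap P(\om',\rho')=\emptyset$.
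\end{enumerate}
\end{lem}

\begin{proof}
Write $\om=(x,y,z)$, $\om'=(x',y',z')$, and $d=d(\om,\om')$. For every point $q=(x'',z'')$ we have
\begin{equation}\label{e.three}
\pair{\om}{\om'}=f_\om(q)-f_{\om'}(q)+(y-y')\cdot(x''-x').
\end{equation}
If $q$ lies in the first intersection, then $|\pair{\om}{\om'}|\le2\kappa\rho^2+\kappa\rho d\le3\kappa d^2$, which contradicts \eqref{e.antipodal}.

If $q$ lies in the second intersection, then $d\ge|x'-x|\ge\kappa\rho/2-\kappa\theta\rho\ge\kappa\rho/4$. So \eqref{e.three} gives
$$
|\pair{\om}{\om'}|\le2\theta\rho^2+\kappa\theta\rho d\le(32\kappa^{-2}+4)\,\theta d^2<cd^2,
$$
which is again a contradiction.
\end{proof}

\subsection{The covering argument}

\begin{proof}[Proof of Theorem~\ref{t.main}, part~(\ref{i.upper})]
First let $\Lambda$ be a $c$-antipodal subset of the unit ball about the identity. For each $j\ge1$, let $E_j$ be a maximal $\theta^j$-separated subset of $\Lambda$. By Lemma~\ref{l.plates}, the holes $P^\circ(\om,\theta^j)$ with $j\ge1$ and $\om\in E_j$ are pairwise disjoint. They all lie in a fixed bounded subset of $\R^{n-1}$, so
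$$
\sum_{j\ge1}\#E_j\cdot\theta^{jn}\le C,
$$
where $C$ depends only on $c$ and $n$. Fix an integer $J\ge2C$, and $s\in(0,n)$ such that $\theta^{-J(n-s)}\le2$. Some $j\in\{1,\dots,J\}$ satisfies $\#E_j\cdot\theta^{jn}\le1/2$, and hence $\#E_j\cdot\theta^{js}\le1$. By maximality, the balls of radius $\theta^j$ centered on $E_j$ cover $\Lambda$.

Now let $\Lambda$ be any $c$-antipodal set. After a translation and a dilation, the previous paragraph shows that the part of $\Lambda$ in a ball of radius $\rho$ is covered by balls whose radii $\rho_i$ satisfy $\rho_i\le\theta\rho$ and $\sum\rho_i^s\le\rho^s$. Apply this to each of the new balls, and repeat. We find that every bounded part of $\Lambda$ has finite $s$-dimensional Hausdorff measure. So $\Lambda$ has dimension at most $s<n$.
\end{proof}

\section{Self-similar sets of large dimension}\label{s.construction}

In this section we prove the remaining assertions of Theorem~\ref{t.main}.

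\subsection{The digits}\label{ss.digits}

Fix integers $R\ge2$ and $M\ge2$, which will be taken large at the end. Put
\begin{equation}\label{e.parameters}
B\coloneqq16\,mRM,\quad Q\coloneqq B^2,\quad T\coloneqq B^{R+2},\quad L\coloneqq\frac{T^2}{Q},\quad r\coloneqq\frac1{BT}.
\end{equation}
It is convenient to set also $K\coloneqq mRM^2$, so that $K\le B^2/256$.

Let $\cA$ be the set of pairs $(a,b)$ in which $a=a(t)$ is a polynomial of degree less than $R$ with coefficients in $\{0,\dots,M-1\}^m$, and $b\in\{0,\dots,L-1\}$. This alphabet has $N\coloneqq M^{mR}B^{2R+2}$ letters.

Given polynomials $a$, $a'$ of degree less than $R$ with coefficients in $\Z^m$, define
$$
[a,a'](t)\coloneqq a(t)\cdot a'(1/t).
$$
This is a Laurent polynomial with integer coefficients, and its exponents $i$ satisfy $|i|<R$. Its constant term is the scalar product of $a$ and $a'$ regarded as vectors of $\Z^{mR}$. We write $\|a\|$ for the corresponding Euclidean norm.

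To each letter we associate the element
$$
h_{(a,b)}\coloneqq\big(a(1/T),\ 2a(T),\ [a,a](T)+bQ\big)\in\Heis .
$$
To each sequence $\alpha=(\alpha_k)_{k\in\N}$ of letters $\alpha_k=(a_k,b_k)$ we associate the convergent product
$$
\om(\alpha)\coloneqq h_{\alpha_0}\,\delta_r(h_{\alpha_1})\,\delta_r^2(h_{\alpha_2})\cdots .
$$
Its coordinates are
\begin{equation}\label{e.coordinates}
\begin{gathered}
x=\sum_k r^k a_k(1/T),\qquad y=2\sum_k r^k a_k(T),\\
z=\sum_k r^{2k}\big([a_k,a_k](T)+b_kQ\big)+2\sum_{j<k}r^{j+k}[a_j,a_k](T).
\end{gathered}
\end{equation}
Let $\Lambda\coloneqq\om(\cA^\N)$. If $\vartheta$ denotes the shift, then
\begin{equation}\label{e.shift}
\om(\alpha)=h_{\alpha_0}\,\delta_r\big(\om(\vartheta\alpha)\big),
\end{equation}
so $\Lambda$ is self-similar. We will show that it is uniformly antipodal.

\subsection{Expansion of the pairing}

In this subsection and the next, $\alpha=((a_k,b_k))_k$ and $\alpha'=((a'_k,b'_k))_k$ are two sequences, and $\Delta\coloneqq a'_0-a_0$.

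\begin{lem}\label{l.expansion}
We have
\begin{equation}\label{e.expansion}
\pair{\om(\alpha)}{\om(\alpha')}=\sum_{s\ge0}\ \sum_{|i|<R}c_{s,i}\,B^{-s}T^{i-s}+Q\sum_{k\ge0}r^{2k}(b'_k-b_k),
\end{equation}
where the $c_{s,i}$ are integers such that:
\begin{enumerate}
\item\label{i.all} $|c_{s,i}|\le4(s+1)K$ for all $s$ and $i$;
\item\label{i.zero} $c_{0,0}=\|\Delta\|^2$;
\item\label{i.one} $|c_{1,i}|\le4M\|\Delta\|^2$ for all $i$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\eta_{jk}$ be $2$, $1$, or $0$ according as $j<k$, $j=k$, or $j>k$. Define
$$
F_s\coloneqq\sum_{j+k=s}\Big(\eta_{jk}\big([a'_j,a'_k]-[a_j,a_k]\big)-2[a_j,\,a'_k-a_k]\Big),
$$
and let $c_{s,i}$ be the coefficient of $t^i$ in $F_s$. By \eqref{e.pairing} and \eqref{e.coordinates}, the pairing equals $\sum_s r^sF_s(T)+Q\sum_k r^{2k}(b'_k-b_k)$. Since $r=1/(BT)$, this is \eqref{e.expansion}.

The coefficients of $[a'_j,a'_k]$ and $[a_j,a_k]$ lie in $[0,K]$, and those of $[a_j,a'_k-a_k]$ lie in $[-K,K]$. There are $s+1$ pairs $(j,k)$ with $j+k=s$, so we obtain (\ref{i.all}).

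By bilinearity,
$$
F_0=[\Delta,\Delta]+[\Delta,a_0]-[a_0,\Delta],\qquad F_1=2[\Delta,a'_1]-2[a_1,\Delta].
$$
The constant terms of $[\Delta,a_0]$ and $[a_0,\Delta]$ are equal, which gives (\ref{i.zero}). Each coefficient of $[\Delta,a'_1]$ or of $[a_1,\Delta]$ is bounded by $M$ times the sum of the absolute values of the entries of $\Delta$. These entries are integers, so that sum is at most $\|\Delta\|^2$. This gives (\ref{i.one}).
\end{proof}

\subsection{Separation}

The next lemma is the heart of the construction. We will use twice the estimate
\begin{equation}\label{e.tail}
Q\sum_{k\ge1}r^{2k}|b'_k-b_k|\le2QLr^2=\frac2{B^2}\le\frac1{16}.
\end{equation}

\begin{lem}\label{l.lattice}
If $a_0\ne a'_0$, then the distance from $\pair{\om(\alpha)}{\om(\alpha')}$ to $Q\Z$ is at least $1/2$.
\end{lem}

\begin{proof}
We sort the terms of the double sum in \eqref{e.expansion} by the sign of $i-s$.

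\emph{Terms with $i>s$.} There are finitely many of them, and each has $s<R$. The number
$$
B^{-s}T^{i-s}=T^{i-s-1}B^{R-s}Q
$$
is then an integer multiple of $Q$. So these terms belong to $Q\Z$.

\emph{Terms with $i<s$.} By part~(\ref{i.all}) of Lemma~\ref{l.expansion}, their sum has absolute value at most
$$
\frac{8RK}{T}\sum_{s\ge0}(s+1)B^{-s}\le\frac{16RK}{T}\le\frac{RB^2}{16\,T}\le\frac1{16}.
$$

\emph{Terms with $i=s$.} The term with $s=0$ is $\|\Delta\|^2$. The term with $s=1$ has absolute value at most $4M\|\Delta\|^2/B\le\|\Delta\|^2/4$. The sum of the others has absolute value at most
$$
4K\sum_{s\ge2}(s+1)B^{-s}\le\frac{16K}{B^2}\le\frac1{16}.
$$

In the last sum of \eqref{e.expansion}, the term with $k=0$ belongs to $Q\Z$, and the others are controlled by \eqref{e.tail}. Therefore the pairing is congruent modulo $Q\Z$ to a real number $E$ such that
$$
\big|E-\|\Delta\|^2\big|\le\tfrac14\|\Delta\|^2+\tfrac3{16}.
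$$
Since $1\le\|\Delta\|^2\le K\le Q/256$, we conclude that $1/2\le E\le Q/2$.
\end{proof}

\begin{lem}\label{l.separation}
There exists $c_1>0$ such that $|\pair{\om(\alpha)}{\om(\alpha')}|\ge c_1$ whenever $\alpha_0\ne\alpha'_0$.
\end{lem}

\begin{proof}
If $a_0=a'_0$, then $h_{\alpha_0}^{-1}h_{\alpha'_0}$ is the central element $(0,0,(b'_0-b_0)Q)$. Using \eqref{e.shift} repeatedly, we see that if $a_j=a'_j$ for all $j<k$, then
\begin{equation}\label{e.recursion}
\pair{\om(\alpha)}{\om(\alpha')}=Q\sum_{j<k}r^{2j}(b'_j-b_j)+r^{2k}\pair{\om(\vartheta^k\alpha)}{\om(\vartheta^k\alpha')}.
\end{equation}
As $\Lambda$ is compact, we can fix $k_0\ge1$ such that $r^{2k_0}|\pair{\om}{\om'}|\le1$ for all $\om$, $\om'\in\Lambda$.

Suppose first that $a_k\ne a'_k$ for some $k<k_0$, and take the least such $k$. Since $1/r$ is an integer, the first term on the right of \eqref{e.recursion} belongs to $r^{2k}Q\Z$. So Lemma~\ref{l.lattice}, applied to the shifted sequences, shows that the pairing has absolute value at least $r^{2k}/2$.

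Otherwise $a_j=a'_j$ for all $j<k_0$, and therefore $b_0\ne b'_0$. By \eqref{e.tail} and by \eqref{e.recursion} with $k=k_0$, the pairing has absolute value at least $Q-\frac1{16}-1\ge1$.

So the lemma holds with $c_1\coloneqq r^{2k_0}/2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[End of the proof of Theorem~\ref{t.main}]
Let $C_1$ be the diameter of $\Lambda$. Suppose that $\alpha$ and $\alpha'$ first differ at position $k$. By \eqref{e.shift} and Lemma~\ref{l.separation},
\begin{equation}\label{e.bilip}
c_1r^{2k}\le|\pair{\om(\alpha)}{\om(\alpha')}|\le d\big(\om(\alpha),\om(\alpha')\big)^2\le C_1^2r^{2k}.
\end{equation}
Hence $\Lambda$ is $(c_1/C_1^2)$-antipodal. The same inequalities show that $\om\colon\cA^\N\to\Lambda$ is bi-Lipschitz, when two sequences that first differ at position $k$ are put at distance $r^k$. So the Hausdorff dimension of $\Lambda$ is
\begin{equation}\label{e.dimension}
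s_0\coloneqq\frac{\log N}{\log(1/r)}=\frac{mR\log_BM+2R+2}{R+3}.
\end{equation}
For fixed $R$, we have $\log_BM\to1$ as $M\to\infty$, and thus $s_0\to(nR+2)/(R+3)$. This tends to $n$ as $R\to\infty$, which proves part~(\ref{i.lower}).

Finally, let $I\subset\N$ have density $\tau\in[0,1]$. The sequences that equal the letter $(0,0)$ outside $I$ form a compact set of dimension $\tau s_0$, whose image in $\Lambda$ is uniformly antipodal. So every dimension in $[0,n)$ occurs.
\end{proof}

\subsection{Consequences in Euclidean space}

\begin{cor}\label{c.euclid}
For every $\eps>0$ there exist $c>0$ and a self-affine Cantor set $X\subset\R^{n-1}$, of Euclidean Hausdorff dimension greater than $n-1-\eps$, with the following property. Each $q\in X$ lies on a hyperplane $\Pi_q$ such that
$$
\dist(q',\Pi_q)\ge c\,|q-q'|^2\quad\text{for all }q'\in X .
$$
\end{cor}

\begin{proof}
Take $\Lambda$ as above with $s_0>n-\eps$, and let $X\coloneqq p(\Lambda)$. Antipodality implies that $p$ is injective on $\Lambda$. The map $\om\mapsto(x_0,y_0,z_0)\,\delta_r(\om)$ acts on points by the affine map $(x,z)\mapsto(x_0+rx,\ z_0+r\,y_0\cdot x+r^2z)$, so $X$ is self-affine. Since $\Lambda$ is bounded, $\dist(p(\om'),\Pi(\om))$ is comparable to $|\pair{\om}{\om'}|$ and $|p(\om)-p(\om')|=O(d(\om,\om'))$. So the required inequality follows from \eqref{e.antipodal}.

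Let $\mu$ be the image under $\om$ of the uniform Bernoulli measure. By \eqref{e.bilip}, a ball of radius $\rho$ centered on $\Lambda$ has $\mu$-measure $O(\rho^{s_0})$. Let $V\subset\R^{n-1}$ be a Euclidean ball of radius $\rho\le1$, and let $E$ be a maximal $\rho$-separated subset of $\Lambda\cap p^{-1}(V)$. By Lemma~\ref{l.plates}, the plates $P(\om,\rho)$ with $\om\in E$ are disjoint. They lie in a Euclidean ball of radius $O(\rho)$, so $\#E=O(\rho^{n-1}/\rho^n)$. Hence $\mu(p^{-1}(V))=O(\rho^{s_0-1})$, and the mass distribution principle shows that $X$ has dimension at least $s_0-1$.
\end{proof}

\begin{obs}[The minimal distance problem]
Let $n=3$. The sequences that equal $(0,0)$ from position $k$ on give $N^k=r^{-ks_0}$ point--line pairs in a fixed square. By \eqref{e.bilip}, their minimal distance is at least a constant times $r^{2k}$. So for every $\eps>0$, a single self-affine configuration contains, for all small $\delta$, at least $\delta^{-3/2+\eps}$ pairs with minimal distance at least $\delta$. The exponent $3/2$ cannot be raised, by \cite{CPZ}. In particular we obtain another proof of the sharpness theorem of \cite{Po}.
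\end{obs}

\section{The growth of Morse semigroups}\label{s.semigroups}

In this section we prove a counterpart of Theorem~\ref{t.main} for semigroups of matrices that need not have any special form.

\subsection{Morse semigroups and the growth theorem}

Let $\sigma_1(g)\ge\dots\ge\sigma_n(g)$ denote the singular values of $g\in\SL(n,\R)$, so that $\sigma_1(g)=\|g\|$. Let $\cA$ be any finite alphabet with at least two letters. The free monoid $\cA^*$ is the vertex set of a rooted tree, in which $w$ is joined to $wa$ for each letter $a$. Write $|w|$ for the length of a word, and $\dist(u,w)$ for the distance in this tree.

We call a homomorphism $\rho\colon\cA^*\to\SL(n,\R)$ \emph{Morse} if there are $C$, $\lambda>0$ such that
\begin{equation}\label{e.morse}
\frac{\sigma_2}{\sigma_1}\big(\rho(u)^{-1}\rho(w)\big)\le Ce^{-\lambda\dist(u,w)}\quad\text{for all }u,w\in\cA^* .
\end{equation}
This says that the orbit map of the tree is a uniformly regular quasi-isometric embedding, which is the hypothesis of the Morse Lemma of Kapovich, Leeb, and Porti \cite{KLP}. It holds, for instance, when the matrices $\rho(a)$ freely generate a projective Anosov group. The case of \eqref{e.morse} in which $u$ is empty defines the Anosov semigroups of Kassel and Potrie \cite{KP}. The \emph{critical exponent} of $\rho$ is
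$$
\delta(\rho)\coloneqq\inf\Big\{s>0 : \sum_{w\in\cA^*}\Big(\frac{\sigma_n}{\sigma_1}\big(\rho(w)\big)\Big)^{s/2}<\infty\Big\}.
$$

\begin{teo}\label{t.semigroups}
Let $n\ge3$.
\begin{enumerate}
\item\label{i.sg_upper} Every Morse homomorphism $\rho\colon\cA^*\to\SL(n,\R)$ satisfies $\delta(\rho)\le n$.
\item\label{i.sg_lower} For every $\eps>0$ there exist an alphabet $\cA$ and a nonempty open subset of $\SL(n,\R)^\cA$ consisting of Morse homomorphisms with $\delta(\rho)>n-\eps$.
\end{enumerate}
\end{teo}

A generic tuple of at least two matrices generates a Zariski dense semigroup. So the examples in part~(\ref{i.sg_lower}) can be taken Zariski dense.

\begin{obs}
For a discrete subgroup of infinite covolume in $\SL(3,\R)$, the bound that property~(T) gives for the same exponent is $3$; see \cite{Q} and \cite[Theorem~7.1]{LO}. Thus Zariski dense Morse semigroups come arbitrarily close to that bound.
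\end{obs}

\subsection{Two consequences of domination}

Call a word in the letters $\cA\sqcup\cA^{-1}$ \emph{admissible} if it is reduced and has the form $u^{-1}w$ with $u$, $w\in\cA^*$. We extend $\rho$ to such words in the obvious way. Cancelling common prefixes, we see that \eqref{e.morse} amounts to
\begin{equation}\label{e.morse2}
\frac{\sigma_2}{\sigma_1}\big(\rho(\gamma)\big)\le Ce^{-\lambda|\gamma|}\quad\text{for every admissible word }\gamma .
\end{equation}

If $\sigma_1(g)>\sigma_2(g)$, let $U(g)$ be the line containing the longest axis of the image of the unit ball under $g$, and let $S(g)\coloneqq(g^{-1}U(g))^\perp$. We need three known facts.
\begin{itemize}
\item A continuous cocycle of invertible matrices over a homeomorphism of a compact metric space has a dominated splitting with one-dimensional dominating bundle if and only if the ratio $\sigma_2/\sigma_1$ of its products decays at a uniform exponential rate \cite[Theorem~A]{BG}.
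\item Such a splitting persists under uniformly small perturbations of the cocycle \cite[Appendix~B]{BDV}.
\item Let $(A_i)$ be a sequence of matrices such that $\|A_i^{\pm1}\|\le C$ and such that $\sigma_2/\sigma_1$ is at most $Ce^{-\lambda k}$ on every product $A_{i+k-1}\cdots A_i$. Then there are $\ell\in\N$ and $\beta>0$, depending only on $C$, $\lambda$, and $n$, such that $U(A_{j-1}\cdots A_i)$ makes an angle greater than $\beta$ with $S(A_{k-1}\cdots A_j)$ whenever $j-i>\ell$ and $k-j>\ell$ \cite[Lemma~2.5]{BPS}.
\end{itemize}

\begin{lem}\label{l.domination}
The Morse homomorphisms form an open subset of $\SL(n,\R)^\cA$. For each of them there exists $c_2>0$ such that
\begin{equation}\label{e.multiplicative}
\|\rho(\gamma\gamma')\|\ge c_2\,\|\rho(\gamma)\|\,\|\rho(\gamma')\|
\end{equation}
whenever the concatenation $\gamma\gamma'$ is admissible.
\end{lem}

\begin{proof}
We encode the words by a subshift, as in \cite[Section~5]{BPS}. Let $\Sigma$ be the set of sequences $(e_i)_{i\in\Z}$ in $\cA\sqcup\cA^{-1}$ such that every word $e_{i+1}e_i$ is admissible. The words $e_{i+k}\cdots e_i$ that occur in $\Sigma$ are exactly the nonempty admissible words. By the first fact, \eqref{e.morse2} holds if and only if the cocycle $(e_i)\mapsto\rho(e_0)$ over the shift on $\Sigma$ has a dominated splitting with one-dimensional dominating bundle. Openness follows from the second fact.

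If $\gamma$ and $\gamma'$ are both longer than $\ell$, then the third fact gives \eqref{e.multiplicative} with the constant $\sin\beta$. Otherwise one of the two factors belongs to a fixed finite set of invertible matrices, and \eqref{e.multiplicative} is clear.
\end{proof}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{t.semigroups}, part~(\ref{i.sg_upper})]
For $w\in\cA^*$, let $O_w$ be the set of unit vectors $v$ such that $|\rho(w)^{-1}v|\le2/\|\rho(w)\|$. The action of $g\in\SL(n,\R)$ on the unit sphere has Jacobian $|gv|^{-n}\ge\|g\|^{-n}$ at $v$. The set $O_w$ is the image under $\rho(w)$ of $\{v:|\rho(w)v|\ge\|\rho(w)\|/2\}$, which contains a cap of angular radius $\pi/3$. So the area of $O_w$ is at least a constant times $\|\rho(w)\|^{-n}$.

We claim that the sets $O_w$ with $|w|=k$ have multiplicity bounded independently of $k$. Suppose that $v\in O_u\cap O_w$, where $u\ne w$ have length $k$. Write $u=w_0u'$ and $w=w_0w'$, where $u'$ and $w'$ have length $j$ and different first letters. It suffices to bound $j$.

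Put $g\coloneqq\rho(u')^{-1}$ and $g'\coloneqq\rho(w')$, and let $v'$ be the unit vector in the direction of $\rho(w_0)^{-1}v$. Since $|\rho(w_0)^{-1}v|\ge1/\|\rho(w_0)\|$, inequality \eqref{e.multiplicative} gives
$$
|g'^{-1}v'|\le\frac{2\|\rho(w_0)\|}{\|\rho(w)\|}\le\frac2{c_2\|g'\|},
\qquad
|gv'|\le\frac2{c_2\|g^{-1}\|}\le\frac2{c_2}\,\sigma_2(g).
$$
By the first estimate, the component of $v'$ orthogonal to $U(g')$ has norm at most $2\sigma_2(g')/(c_2\sigma_1(g'))$. In view of \eqref{e.morse2}, there is a unit vector $e\in U(g')$ with $|e-v'|=O(e^{-\lambda j})$. The second estimate now gives $|ge|=O(e^{-\lambda j})\|g\|$. Therefore
$$
\|gg'\|\le\|g'\|\,|ge|+\sigma_2(g')\|g\|=O(e^{-\lambda j})\,\|g\|\,\|g'\|.
$$
The word $u'^{-1}w'$ is admissible, so \eqref{e.multiplicative} bounds $j$. This proves the claim.

It follows that $\sum_{|w|=k}\sigma_1(\rho(w))^{-n}$ is bounded independently of $k$. Since $\sigma_1^n\ge\sigma_1/\sigma_2$ on $\SL(n,\R)$, the norm $\sigma_1(\rho(w))$ grows exponentially with $|w|$. Hence $\sum_w\sigma_1(\rho(w))^{-s}<\infty$ for every $s>n$. The inverse of an admissible word is admissible, so the inverse transpose of $\rho$ is also Morse. Applying the above to it, we get $\sum_w\sigma_n(\rho(w))^s<\infty$. By the Cauchy--Schwarz inequality, $\delta(\rho)\le n$.
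\end{proof}

\subsection{The examples}

\begin{proof}[Proof of Theorem~\ref{t.semigroups}, part~(\ref{i.sg_lower})]
We use the alphabet and the notation of Section~\ref{s.construction}, with $s_0>n-\eps$. Embed $\Heis$ in $\SL(n,\R)$ by
$$
(x,y,z)\mapsto\begin{pmatrix}1&y^{\mathsf t}&z\\0&I_m&x\\0&0&1\end{pmatrix}.
$$
Conjugation by $D\coloneqq\diag(r,1,\dots,1,r^{-1})$ induces the dilation $\delta_r$. Define $\rho_0$ by sending each letter $(a,b)$ to $h_{(a,b)}D$. Then $\rho_0(w)=h_wD^{|w|}$, where $h_w\in\Lambda$ is coded by the word $w$ followed by infinitely many letters $(0,0)$.

Let $u^{-1}w$ be admissible, with $|u|=j$ and $|w|=k$, and put
$$
g\coloneqq\rho_0(u^{-1}w)=D^{-j}\,h_u^{-1}h_w\,D^k .
$$
The middle factor $h_u^{-1}h_w$ lies in a fixed compact set, and $\|{\wedge^2}D^{\pm1}\|=r^{-1}$. So
$$
\sigma_1(g)\sigma_2(g)=\|{\wedge^2}g\|=O(r^{-j-k}).
$$
If $j$, $k\ge1$, then the $(1,n)$ entry of $g$ is $r^{-j-k}\pair{h_u}{h_w}$, which has absolute value at least $c_1r^{-j-k}$ by Lemma~\ref{l.separation}. If $j=0$, then the $(n,n)$ entry is $r^{-k}$, and if $k=0$, then the $(1,1)$ entry is $r^{-j}$. In every case $\sigma_2(g)/\sigma_1(g)=O(r^{j+k})$. So $\rho_0$ is Morse, and by Lemma~\ref{l.domination} so are all nearby homomorphisms.

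Fix $s>0$ with $n-\eps<s<s_0$. By \eqref{e.dimension} we have $Nr^s>1$, so there is $\tau>1/r$ such that $N\tau^{-s}>1$. Since $\|\rho_0(w)^{\pm1}\|=O(r^{-|w|})$, there is $k\ge1$ such that $\|\rho_0(w)^{\pm1}\|<\tau^k$ for all words $w$ of length $k$. These finitely many inequalities also hold for every $\rho$ near $\rho_0$. By submultiplicativity, $\|\rho(w)^{\pm1}\|\le\tau^{|w|}$ whenever $k$ divides $|w|$. Therefore
$$
\sum_{w\in\cA^*}\Big(\frac{\sigma_n}{\sigma_1}\big(\rho(w)\big)\Big)^{s/2}\ge\sum_{j\ge0}(N\tau^{-s})^{jk}=\infty,
$$
and $\delta(\rho)\ge s>n-\eps$.
\end{proof}

\subsection{A question}\label{ss.questions}

Theorem~\ref{t.semigroups} does not extend to groups by our method. Indeed, the group generated by the image of $\rho_0$ contains $D$ and nontrivial elements of $\Heis$, so it is not discrete. The difficulty is that our digits are adapted to a single flag at infinity, whereas in an Anosov group every point of the limit set has to play that role.

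For singular values of the form $(e^t,1,\dots,1,e^{-t})$, the threshold for temperedness discussed in \cite{FO} corresponds to the exponent $n-1$. Morse semigroups cross this threshold in every dimension.

\begin{question}
Let $n\ge4$. Is there a projective Anosov subgroup of $\SL(n,\R)$ whose critical exponent, defined by the same series, is greater than $n-1$?
\end{question}

\end{document}
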